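# The Reliability of Short Packets in Massive MIMO: Matching Bounds for All Codes and All Spatial Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-blocklength analyses of Massive MIMO show what a chosen transceiver can achieve. We determine what the best one can achieve. We consider any number $K$ of users, arbitrary channel covariances $\mathbf R_1,\dots,\mathbf R_K$, arbitrary payloads, and a single fading block with no prior channel state information. For the uplink and the time-division-duplex downlink, we characterize the exponent $\ln(1/\epsilon^*)$ of the minimum error probability up to constants that depend only on the blocklength, on $K$, and on a bound on the signal-to-noise ratio. The constants do not depend on the number $M$ of antennas, the payloads, or the structure of the covariances. It follows that the achievable payloads are known to within a constant number of bits, uniformly as $M$ grows and $\epsilon$ shrinks. The answer depends only on the matrix $[\operatorname{tr}(\mathbf R_k\mathbf R_l)]/\ln(1/\epsilon)$. For fixed payloads, the optimal error probability decays exponentially in $M$ even with identical covariances, shared pilots, and noncooperating base stations.

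## I. Introduction

In ultra-reliable low-latency communications (URLLC), a packet often experiences a single fading realization, so reliability must come from antennas. Östman, Lancho, Durisi, and Sanguinetti [1] quantified this for a Massive MIMO network with pilots, linear processing, Gaussian codebooks, and nearest-neighbor decoding. For two user equipments (UEs) sharing a pilot, they proved that maximum-ratio combining has an error floor as $M\to\infty$. They also proved that minimum mean-square error (MMSE) combining has none, provided that the two covariance matrices are asymptotically linearly independent.

These results concern one architecture and come without a converse. They leave open which of the observed limitations belong to the channel itself. In particular, how many bits can $K$ UEs exchange with an $M$-antenna base station (BS) in $n$ channel uses, at error probability $\epsilon$, if every part of the system may be optimized?

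### A. Prior Art

Pilot contamination was identified as a limit on ergodic rates in [2]. It was shown in [3] that linearly independent covariances remove this limit under MMSE processing. The finite-blocklength converses in [4], [5] concern a single link, with expansions in growing blocklength. The recent work [6] requires the error probability to decay exponentially in $M$, for a link whose receiver knows the channel.

For fixed coherence time and growing $M$, the closest results are due to Yang and Combes [7], who build on Clarke and Barron [8]. They express the ergodic capacity of a single link through the Fisher information of a fixed per-antenna model. Related scaling laws appear in [9]. For several UEs, energy-based constellations are studied in [10], and design criteria for joint noncoherent constellations in [11]. To our knowledge, no earlier result gives matching bounds on the tradeoff between payloads and reliability for several UEs with spatially correlated channels.

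### B. Contributions

From the $K\times K$ matrix $\Gamma_{kl}=\operatorname{tr}(\mathbf R_k\mathbf R_l)$ we build a log-determinant function $g_t(S)$, defined for every set $S$ of UEs. We prove that, up to a constant gap, payloads $b_1,\dots,b_K$ are achievable with error probability $\epsilon$ if and only if
$$\sum_{k\in S}b_k\le g_t(S)\quad\text{for all }S,\qquad t=\ln(1/\epsilon).$$
The converse covers all pilots, codes, precoders, and decoders. The main consequences are as follows.

- Reliability enters only through the ratio $\mathbf\Gamma/\ln(1/\epsilon)$. When $\mathbf\Gamma$ is proportional to $M$, the array acts as one with $M/\ln(1/\epsilon)$ antennas.
- In the uplink with $K\le n$, only the *pairwise* angles between covariances matter. A pair of identical covariances costs one channel use.
- In the downlink with $n_{\rm p}$ pilot symbols, all UEs attain the interference-free payload scaling if and only if their covariances can be partitioned into $n_{\rm p}$ linearly independent sets.
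- For fixed payloads, the optimal error exponent is of order $\min_k\operatorname{tr}(\mathbf R_k^2)$, whatever the interference.

The uplink result covers every Gaussian fading model, including Rician and time-varying ones.

The achievability proofs use the rate splitting of Rimoldi and Urbanke [12], superposed amplitude constellations as in [13], Tomlinson–Harashima precoding [14], and uplink–downlink duality [15]. The converse uses a covering estimate in the style of Yomdin [16]. The main difficulty is that the uplink is quadratic in the codewords, with a Jacobian that can be arbitrarily ill-conditioned. We handle it by placing the codebooks where all principal minors of the Gram matrix of the Jacobian are simultaneously stable.

Our constants are not explicit and may grow quickly with $n$ and $K$. The results address the regime of the theorems in [1], namely fixed blocklength and large arrays. They do not replace numerical bounds at, say, $M=100$.

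### C. Paper Outline and Notation

Section II gives matching bounds for a general Gaussian multiple-access channel. Section III treats a single cell, and Section IV a network. Section V concludes. The main proofs are in the appendices.

We write $\log$ for the binary logarithm, $\mathbf b(S)=\sum_{k\in S}b_k$, and $\preceq$ for the positive semidefinite order. Sets $S$ of UEs are nonempty. The positive constants $c$ and $C$ may change from line to line. Unless stated otherwise, they and the $O(1)$ terms depend only on $K$ and the blocklengths.

## II. Finite-Blocklength Bounds on the Error Probability

### A. Matching Upper and Lower Bounds

Transmitter $k$ has $m_k\ge2$ equiprobable messages and payload $b_k=\log m_k$. The $K$ messages are independent. Each codeword lies in the unit ball of $\mathbb R^d$. Given the stacked input $\mathbf x\in\mathbb R^N$, $N=Kd$, the receiver observes
$$\mathbf y\sim\mathcal{CN}\big(\boldsymbol\mu(\mathbf x),\,\mathbf I+\mathbf\Phi(\mathbf x)\big),\tag{1}$$
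of any finite dimension. We assume that the entries of $\boldsymbol\mu$ and $\mathbf\Phi$ are polynomials of degree at most two, and that $\mathbf 0\preceq\mathbf\Phi(\mathbf x)\preceq\rho\mathbf I$ for admissible inputs. Let $\epsilon^*(\mathbf b)$ be the infimum, over all codebooks and decoders, of the probability that at least one message is decoded wrongly.

We call $\Psi(\mathbf x)=(\boldsymbol\mu(\mathbf x),\mathbf\Phi(\mathbf x))$ the *signal point*, with squared norm $\|\boldsymbol\mu\|^2+\|\mathbf\Phi\|_F^2$. All signal points lie in a real subspace of dimension at most $Q=(N+1)(N+2)/2$, so we regard $\Psi$ as a map into $\mathbb R^Q$. Let $\mathbf J(\mathbf x)$ be its Jacobian, and let $\mathbf J_S$ collect the columns of the transmitters in $S$. With $\mathbf x$ standard Gaussian, define
$$g_t(S)=\tfrac12\log\mathbb E\det\big(\mathbf I+t^{-1}\mathbf J_S(\mathbf x)^{\mathsf T}\mathbf J_S(\mathbf x)\big)\tag{2}$$
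and
$$\tau(\mathbf b)=\sup\{t>0:\ \mathbf b(S)\le g_t(S)\ \text{for all }S\},\tag{3}$$
with $\sup\emptyset=0$.

**Theorem 1.** There is a constant $C$, depending only on $K$ and $d$, such that
$$\frac{\tau(\mathbf b)}{C(1+\rho)^2}-C\ \le\ \ln\frac1{\epsilon^*(\mathbf b)}\ \le\ C\,\tau(\mathbf b)+C.\tag{4}$$

*Proof:* See Appendix B. ∎

The function $D_t(S)=4^{g_t(S)}$ is a polynomial in $1/t$ of degree at most $N$, with nonnegative coefficients and constant term one. Hence, for $\lambda\ge1$,
$$1+\lambda\big(D_t(S)-1\big)\le D_{t/\lambda}(S)\le\lambda^N D_t(S).\tag{5}$$

**Corollary 1.** There are $\Delta$ and $\epsilon_0>0$, depending only on $K$, $d$, and $\rho$, with the following property. Let $\epsilon\le\epsilon_0$ and $t=\ln(1/\epsilon)$. Then $\epsilon^*(\mathbf b)\le\epsilon$ holds if $\mathbf b(S)\le g_t(S)-\Delta$ for all $S$, and only if $\mathbf b(S)\le g_t(S)+\Delta$ for all $S$.

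*Proof:* If $\Delta\ge\frac N2\log\lambda$, the first condition and (5) give $\tau\ge\lambda t$. For a large enough $\lambda$, (4) then gives $\epsilon^*\le\epsilon$. Conversely, if $\epsilon^*\le\epsilon$ and $t\ge2C$, then $\tau\ge t/(2C)$ by (4), and (5) applies again. ∎

### B. Three Lemmas

The following lemmas are proved in Appendix A. For a polynomial $P$, let $\|P\|$ be the maximum of $|P|$ on the cube $[-1,1]^N$.

**Lemma 1 (A stable point).** Let $P_1,\dots,P_L$ be nonnegative polynomials on $\mathbb R^N$ of degree at most $D$. There are a point $\mathbf x^0$ with $\|\mathbf x^0\|\le\frac12$ and constants $c_0\in(0,1]$, $r\in(0,\frac12]$ such that every combination $P=\sum_j a_jP_j$ with $a_j\ge0$ satisfies
$$c_0\|P\|\le P(\mathbf x)\le\|P\|\qquad\text{whenever }\|\mathbf x-\mathbf x^0\|\le r.$$
Moreover, $c_0\|P\|\le\mathbb EP(\mathbf x)\le\|P\|/c_0$ for standard Gaussian $\mathbf x$. The constants depend only on $N$, $D$, and $L$.

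**Lemma 2 (Covering).** Let $\Psi:\mathbb R^N\to\mathbb R^Q$ be a polynomial map of degree at most two, with Jacobian $\mathbf J$. For every $t>0$, the image of the cube can be covered by at most
$$C\max_{\mathbf x\in[-1,1]^N}\det\big(\mathbf I+t^{-1}\mathbf J(\mathbf x)^{\mathsf T}\mathbf J(\mathbf x)\big)^{1/2}$$
balls of radius $\sqrt t$, where $C$ depends only on $N$ and $Q$.

**Lemma 3 (Layering).** Let $\mathbf A$ be a real matrix with columns $\mathbf a_1,\dots,\mathbf a_N$, of which $d$ belong to each transmitter. Set $\mathbf\Sigma(\mathbf p)=\mathbf I+\mathbf A\operatorname{diag}(\mathbf p)\mathbf A^{\mathsf T}$. Suppose that
$$\boldsymbol\beta(S)\le\tfrac12\log\det(\mathbf I+\mathbf A_S^{\mathsf T}\mathbf A_S)\quad\text{for all }S.$$
Then there are $L\le2N$, indices $i_1,\dots,i_L$, and vectors $\mathbf p^0\ge\dots\ge\mathbf p^L$ in $[0,1]^N$ such that the numbers
$$\pi_l=p^{l-1}_{i_l},\qquad q_l=\mathbf a_{i_l}^{\mathsf T}\mathbf\Sigma(\mathbf p^l)^{-1}\mathbf a_{i_l}$$
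satisfy, for every $k$,
$$\sum_{l:\ i_l\text{ belongs to }k}\tfrac12\log(1+\pi_lq_l)\ge\beta_k.\tag{6}$$

We call $l$ a *layer*. Layers with $\pi_lq_l=0$ are left unused in our constructions.

## III. A Single-Cell Massive MIMO Scenario

A BS with $M$ antennas serves $K$ single-antenna UEs. The channels $\mathbf h_k\sim\mathcal{CN}(\mathbf 0,\mathbf R_k)$ are independent and constant over the block. The covariances are known when the system is designed, but no terminal knows the realizations. Noise has unit variance, and the transmit energy per block is absorbed in $\mathbf R_k$. We set
$$\Gamma_{kl}=\operatorname{tr}(\mathbf R_k\mathbf R_l),\qquad\rho=\max_k\|\mathbf R_k\|_2 .$$
No other assumption is made on the covariances.

### A. Uplink

UE $k$ sends $\mathbf x_k\in\mathbb C^n$ with $\|\mathbf x_k\|\le1$. Any pilots are part of $\mathbf x_k$. The BS receives $\sum_k\mathbf h_k\mathbf x_k^{\mathsf T}+\mathbf Z$. After vectorization, this is (1) with $d=2n$, $\boldsymbol\mu=\mathbf 0$, and
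$$\mathbf\Phi(\mathbf x)=\sum_k\mathbf x_k\mathbf x_k^{\mathsf H}\otimes\mathbf R_k\preceq K\rho\,\mathbf I.$$
The Jacobian satisfies
$$\|\mathbf J(\mathbf x)\mathbf v\|^2=\sum_{k,l}\Gamma_{kl}\operatorname{tr}(\mathbf W_k\mathbf W_l),\qquad\mathbf W_k=\mathbf x_k\mathbf v_k^{\mathsf H}+\mathbf v_k\mathbf x_k^{\mathsf H}.\tag{7}$$
Thus the function (2), which we denote by $g^{\rm ul}_t$, depends only on $n$ and $\mathbf\Gamma/t$. Theorem 1 gives the following result.

**Theorem 2.** The uplink satisfies (4) and Corollary 1 with $g_t=g_t^{\rm ul}$, where $C$ depends only on $n$ and $K$.

Theorem 1 applies equally to Rician fading, to multi-antenna UEs, and to channels that vary within the block. In each case the received signal is conditionally Gaussian, with mean linear and covariance quadratic in the input.

### B. Downlink

UE $k$ first sends a pilot $\boldsymbol\phi_k\in\mathbb C^{n_{\rm p}}$ with $\|\boldsymbol\phi_k\|\le1$. The BS observes $\mathbf y_{\rm p}=\sum_k\boldsymbol\phi_k\otimes\mathbf h_k+\mathbf z$. It then sends $\mathbf X\in\mathbb C^{M\times n_{\rm d}}$ with $\|\mathbf X\|_F\le1$, which may be any function of $\mathbf y_{\rm p}$ and the messages. UE $k$ decodes its message from $\mathbf h_k^{\mathsf H}\mathbf X$ plus noise. Now $\epsilon^*$ is the infimum over the pilots, the precoder, and the decoders.

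Let $G_{kl}=\Gamma_{kl}\,\boldsymbol\phi_l^{\mathsf H}\boldsymbol\phi_k$, and let $\mathbf G_S$ be the principal submatrix of $\mathbf G$ on $S$. With the real and imaginary parts of the pilots standard Gaussian, define
$$g^{\rm dl}_t(S)=n_{\rm d}\log\mathbb E\det(\mathbf I+t^{-1}\mathbf G_S).\tag{8}$$
Define $\tau$ by (3). Property (5) holds with $N=2Kn_{\rm d}$.

**Theorem 3.** There is a constant $C$, depending only on $K$, $n_{\rm p}$, and $n_{\rm d}$, such that the downlink satisfies
$$\frac{\tau(\mathbf b)}{C(1+\rho)^2}-C\ \le\ \ln\frac1{\epsilon^*(\mathbf b)}\ \le\ C\,\tau(\mathbf b)+C+Kn_{\rm d}\ln(1+\rho).$$
Consequently, Corollary 1 holds with $g_t=g_t^{\rm dl}$.

*Proof:* See Appendix C. ∎

The achieving scheme uses MMSE estimation, regularized zero forcing, and modulo precoding. The UEs need only scalar slicers.

### C. Closed Forms and Asymptotic Analysis as $M\to\infty$

**Theorem 4.** Let $s=|S|$.

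1. If $s\le n$, then
$$g_t^{\rm ul}(S)=\big(n-s+\tfrac12\big)\sum_{k\in S}\log\Big(1+\frac{\Gamma_{kk}}t\Big)+\sum_{\{k,l\}\subseteq S,\ k\neq l}\log\det\Big(\mathbf I+\frac{\mathbf\Gamma_{\{k,l\}}}t\Big)+O(1).$$
2. If $s\le n_{\rm p}$, then $g_t^{\rm dl}(S)=n_{\rm d}\sum_{k\in S}\log(1+\Gamma_{kk}/t)+O(1)$. If $n_{\rm p}=1$, then $g_t^{\rm dl}(S)=n_{\rm d}\log\det(\mathbf I+\mathbf\Gamma_S/t)+O(1)$.
3. Suppose that $c_1M\mathbf\Gamma^0\preceq\mathbf\Gamma\preceq c_2M\mathbf\Gamma^0$ for a fixed real matrix $\mathbf\Gamma^0\succeq\mathbf 0$. Then
$$g_t(S)=f(S)\log(1+M/t)+O(1),$$
where the last term also depends on $\mathbf\Gamma^0,c_1,c_2$. In the downlink,
$$f(S)=n_{\rm d}\min_{T\subseteq S}\big(|S\setminus T|+n_{\rm p}\operatorname{rank}\mathbf\Gamma^0_T\big),$$
with $T=\emptyset$ allowed. In the uplink, $2f(S)$ is the generic rank of the quadratic form (7) for $\mathbf\Gamma^0$, restricted to $S$. In particular, $f(S)=s(n-\frac12)$ if $\mathbf\Gamma^0_S$ is nonsingular, and $f(S)=\frac12\big(n^2-\max\{n-s,0\}^2\big)$ for spatially uncorrelated fading.

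*Proof:* See Appendix D. ∎

Part 3 and Corollary 1 give the exact tradeoff between payload and reliability when $\rho$ is bounded. Let $b_k=r_k\log M$ and $\epsilon=\exp(-M^{\xi})$, with $0<\xi<1$. If all $f(\{k\})>0$, the closure of the set of achievable vectors $\mathbf r$ is
$$\{\mathbf r\ge\mathbf 0:\ \mathbf r(S)\le(1-\xi)f(S)\ \text{for all }S\}.$$

Consider now two UEs, as in [1], with $\Gamma_{11}=\Gamma_{22}=\gamma$ and $\Gamma_{12}=\gamma\cos\vartheta$. Here $\vartheta$ is the angle between $\mathbf R_1$ and $\mathbf R_2$. Up to a constant gap, the largest common payload is
$$(n-1)\log\Big(1+\frac\gamma t\Big)+\frac12\log\Big(1+\frac{\gamma\sin^2\vartheta}t\Big)$$
in the uplink with $n\ge2$. In the downlink with one pilot symbol, it is
$$\frac{n_{\rm d}}2\log\Big(1+\frac\gamma t\Big)+\frac{n_{\rm d}}2\log\Big(1+\frac{\gamma\sin^2\vartheta}t\Big).$$
Identical covariances therefore cost each UE half a channel use in the uplink, but half of its payload in the downlink.

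## IV. Massive MIMO Network

### A. Cooperating Base Stations

Let $\mathbf R_k^j$ be the covariance of the channel between UE $k$ and BS $j$, with all channels independent. If the BSs cooperate fully and share the downlink energy budget, they form one array with block-diagonal covariances. Theorems 2–4 then hold with $\Gamma_{kl}=\sum_j\operatorname{tr}(\mathbf R_k^j\mathbf R_l^j)$, and the constants do not depend on the number of BSs.

### B. Noncooperating Base Stations

Now let UE $k$ be served only by BS $j(k)$, and let every BS serve at least one UE. Each BS uses only its own observations and has its own unit energy budget. In the downlink, it knows only the messages of its own UEs. Set
$$\gamma=\min_k\operatorname{tr}\big((\mathbf R_k^{j(k)})^2\big),\qquad\rho=\max_{j,k}\|\mathbf R_k^j\|_2 .$$

**Theorem 5.** For all $n,n_{\rm p},n_{\rm d}\ge1$, both the uplink and the downlink satisfy
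$$\frac{\gamma}{C(1+\rho)^2}-C\ \le\ \ln\frac1{\epsilon^*(\mathbf b)}\ \le\ C\gamma+C+C\ln(1+\rho),$$
where $C$ depends only on the blocklengths, $K$, and $\mathbf b$.

*Proof:* See Appendix E. ∎

Suppose, as in Assumption 1 of [1], that $\rho$ is bounded and that the traces of the serving covariances are of order $M$. Then $\gamma$ is of order $M$, and $\epsilon^*=e^{-\Theta(M)}$. The linear-independence condition of [1] is not needed.

No bound on the average over Gaussian codebooks can reveal this decay. Let the codeword entries be $\mathcal{CN}(0,1/n)$, and give the receiver the channel and the interference. The Gaussian tail at $z\ge0$ is at least $\frac14e^{-z^2}$. By Jensen's inequality, the average pairwise error probability is at least $\frac14(1+\operatorname{tr}\mathbf R_k/n)^{-n}$, which is only polynomially small in $M$.

## V. Conclusions

At fixed blocklength and bounded signal-to-noise ratio, the limits of Massive MIMO for URLLC are set by the single matrix $\mathbf\Gamma/\ln(1/\epsilon)$. Pilot contamination causes no fundamental error floor. It can reduce the payload, by an amount that Theorems 2–4 determine up to a constant.

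Three questions remain open. The first is to obtain constants small enough for numerical design. The second is to remove the dependence on $\rho$. The third is to find the payload region of noncooperating cells when the payloads grow with $M$.

## Appendix A - Proofs of Lemmas 1–3

**Lemma 1.** Discard zero polynomials and normalize so that $\|P_j\|=1$. A product of nonzero polynomials is nonzero. By compactness of the set of normalized $L$-tuples of polynomials, the maximum of $|\prod_jP_j|$ over $\|\mathbf x\|\le\frac12$ is at least some $2c_0>0$. Let $\mathbf x^0$ be a maximizer. Every factor is at most one, so every factor is at least $2c_0$ at $\mathbf x^0$.

All norms on the space of polynomials of degree at most $D$ are equivalent. Hence the gradients of the $P_j$ are uniformly bounded on the cube, and $P_j\ge c_0$ on a ball of constant radius $r$ around $\mathbf x^0$. On this ball, $P\ge c_0\sum_ja_j\ge c_0\|P\|$. Finally, $P\mapsto\mathbb E|P(\mathbf x)|$ is also a norm, which gives the last claim after decreasing $c_0$. ∎

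**Lemma 2.** We use three standard facts [17]. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. A semialgebraic map is $C^1$ outside a closed null set. The members of a semialgebraic family have a uniformly bounded number of connected components.

By rescaling $\Psi$, assume $t=1$. Let $F(\mathbf x,\mathbf w)=\Psi(\mathbf x)+\mathbf w$ on $[-1,1]^{N+Q}$, and let $E\subset\mathbb R^Q$ be its image. Take a maximal $1$-separated subset of $\Psi([-1,1]^N)$. The unit balls around its points cover that set. The open balls of radius $\frac12$ are disjoint and lie in $E$. It therefore suffices to bound $\operatorname{vol}(E)$.

For $\mathbf u\in E$, let $\sigma(\mathbf u)$ be the lexicographically smallest point of the compact set $F^{-1}(\mathbf u)$. The map $\sigma$ is semialgebraic jointly in $\mathbf u$ and the coefficients of $\Psi$. It is $C^1$ on an open set $E'\subseteq E$ of full measure. Since $F\circ\sigma$ is the identity, the Cauchy–Binet formula gives
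$$1=\sum_I\det\big(DF_I(\sigma(\mathbf u))\big)\det\big(D\sigma_I(\mathbf u)\big),\qquad\mathbf u\in E',$$
where $I$ ranges over the $Q$-element subsets of the $N+Q$ coordinates. Also,
$$|\det DF_I|\le\det(DF\,DF^{\mathsf T})^{1/2}=\det(\mathbf I+\mathbf J^{\mathsf T}\mathbf J)^{1/2}.$$

By the area formula, $\int_{E'}|\det D\sigma_I|$ is the integral over $\mathbf z\in[-1,1]^Q$ of the number of points $\mathbf u\in E'$ with $\sigma_I(\mathbf u)=\mathbf z$ and $\det D\sigma_I(\mathbf u)\ne0$. Such points are isolated in the fiber $\sigma_I^{-1}(\mathbf z)$. Their number is therefore bounded by a constant depending only on $N$ and $Q$. Integrating the Cauchy–Binet identity over $E'$ proves the lemma. ∎

**Lemma 3.** We follow the rate-splitting idea of [12]. Let $U$ be a continuous function on a box $\prod_{k=1}^K[0,p_k]$, with $U(\mathbf 0)=0$. Write $\mathbf p_S$ for $\mathbf p$ with the coordinates outside $S$ set to zero. Suppose that real numbers $\beta_k$ satisfy $\boldsymbol\beta(S)\le U(\mathbf p_S)$ for all $S$. We claim that one can go from $\mathbf p$ to $\mathbf 0$ in at most $2K-1$ steps, each lowering one coordinate, so that the drops of $U$ in the steps of transmitter $k$ sum to at least $\beta_k$.

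The case $K=1$ is immediate. For $K\ge2$, lower $p_1$ continuously and subtract the drop of $U$ from $\beta_1$. The slack in the constraint of the full set does not change. Stop as soon as the constraint of a nonempty proper subset $T$ holds with equality, or $p_1=0$. All constraints are still satisfied at this point.

If some $T$ is tight, then every $V$ disjoint from $T$ satisfies
$$\boldsymbol\beta(V)=\boldsymbol\beta(V\cup T)-\boldsymbol\beta(T)\le U(\mathbf p_{V\cup T})-U(\mathbf p_T).$$
Apply induction first to the transmitters outside $T$, with the function $U(\,\cdot+\mathbf p_T)-U(\mathbf p_T)$. Then apply it to those in $T$, with $U$. If no $T$ is tight, then $p_1=0$, and the constraint of $\{1\}$ shows that the remaining $\beta_1$ is nonpositive. Induction applies to the other transmitters. Both cases use at most $2K-1$ steps.

Apply the claim to $U=\frac12\log\det\mathbf\Sigma$, starting from all ones and giving the $d$ coordinates of each transmitter a common weight. Refine each step into $d$ steps that lower one coordinate each. By the matrix determinant lemma, the drop in step $l$ is
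$$\tfrac12\log\big(1+(p^{l-1}_{i_l}-p^l_{i_l})q_l\big)\le\tfrac12\log(1+\pi_lq_l).$$
This proves (6). ∎

## Appendix B - Proof of Theorem 1

For a set $B$ of coordinates, let $P_B(\mathbf x)=\det(\mathbf J_B^{\mathsf T}\mathbf J_B)$, with $P_\emptyset=1$. These are $2^N$ nonnegative polynomials of degree at most $2N$, and
$$\det\big(\mathbf I+t^{-1}\mathbf J\operatorname{diag}(\mathbf p)\mathbf J^{\mathsf T}\big)=\sum_Bt^{-|B|}\Big(\prod_{i\in B}p_i\Big)P_B.\tag{9}$$
Let $\mathbf x^0$, $c_0$, and $r$ be given by Lemma 1 for this family. By (9), replacing the expectation in (2) by the maximum over the cube, or by the value at $\mathbf x^0$, changes $g_t(S)$ by at most a constant.

**Pairwise bounds.** Take two admissible inputs whose signal points are at distance $\delta$. Let the output densities be $p,p'$, with covariances $\mathbf S,\mathbf S'$ and difference of means $\mathbf e$. Set $\bar{\mathbf S}=(\mathbf S+\mathbf S')/2$ and $\mathbf E=\frac12\bar{\mathbf S}^{-1/2}(\mathbf S-\mathbf S')\bar{\mathbf S}^{-1/2}$. Since $\bar{\mathbf S}\preceq(1+\rho)\mathbf I$,
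$$\int\sqrt{pp'}=\det(\mathbf I-\mathbf E^2)^{1/2}\,e^{-\mathbf e^{\mathsf H}\bar{\mathbf S}^{-1}\mathbf e/4}\le\exp\Big(-\frac{\delta^2}{8(1+\rho)^2}\Big).\tag{10}$$
The two Kullback–Leibler divergences between $p$ and $p'$, in nats, sum to
$$\operatorname{tr}\big(\mathbf S'^{-1}(\mathbf S-\mathbf S')\mathbf S^{-1}(\mathbf S-\mathbf S')\big)+\mathbf e^{\mathsf H}(\mathbf S^{-1}+\mathbf S'^{-1})\mathbf e\le2\delta^2,$$
because $\mathbf S,\mathbf S'\succeq\mathbf I$. The Bretagnolle–Huber inequality $\int\min\{p,p'\}\ge\frac12e^{-D(p\|p')}$ [18, Lem. 2.6] gives
$$\int\min\{p,p'\}\ge\tfrac12e^{-\delta^2}.\tag{11}$$

We will also use the following pairing argument.

**(P)** Suppose that $m$ equiprobable hypotheses are split into at most $m/2$ groups, and that $\int\min\{p,p'\}\ge\eta$ for any two in the same group. Then every decoder errs with probability at least $\eta/4$.

Indeed, pairing within groups yields at least $m/4$ disjoint pairs. The two conditional error probabilities in each pair sum to at least $\eta$.

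**Converse.** Let $t>\tau$. Some $S$ satisfies $D_t(S)<m^2$, where $m=\prod_{k\in S}m_k\ge2$. Fix the messages outside $S$. By (5), $D_{\lambda t}(S)\le1+m^2/\lambda$ for $\lambda\ge1$. By Lemma 2, the $m$ signal points are covered by at most $C_1(1+m/\sqrt\lambda)$ balls of radius $\sqrt{\lambda t}$, for a constant $C_1\ge1$.

If $m\ge4C_1$, take $\lambda=16C_1^2$. Then at most $m/2$ balls are needed. If $m<4C_1$, then
$$\mathbb E\|\mathbf J_S\|_F^2\le tD_t(S)\le16C_1^2t.$$
By equivalence of norms, $\|\mathbf J_S\|_F^2\le Ct$ on the cube, so all $m$ points form a single group of diameter at most $\sqrt{Ct}$.

In both cases, (11) and (P) give $\epsilon^*\ge\frac18e^{-Ct}$. Letting $t\downarrow\tau$ proves the right inequality in (4).

**Construction.** We show that there is a constant $C_2$ with the following property. If $\mathbf b(S)\le g_t(S)-C_2$ for all $S$, then there are codebooks whose signal points are pairwise at distance at least $\sqrt t$.

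Let $\mathbf A=\mathbf J(\mathbf x^0)/\sqrt t$ and $\beta_k=b_k+\kappa$, with $\kappa$ a constant chosen below. For $C_2$ large enough, Lemma 3 applies. With $\mathbf e_i$ the standard basis vectors, use the inputs
$$\mathbf x=\mathbf x^0+\sum_{l=1}^L\alpha_l\sqrt{\pi_l}\,\mathbf e_{i_l}.$$
The digit $\alpha_l$ ranges over the multiples of $2/(c_0\sqrt{\pi_lq_l})$ in $[0,r/(2N)]$, and it is chosen by the transmitter that owns coordinate $i_l$. All these inputs lie within distance $r$ of $\mathbf x^0$, so they are admissible.

Digit $l$ takes at least $\max\{1,c\sqrt{\pi_lq_l}\}\ge c'(1+\pi_lq_l)^{1/2}$ values. By (6), a large enough constant $\kappa$ gives transmitter $k$ at least $m_k$ digit strings.

Take two inputs $\mathbf x,\mathbf x'$ with different digit strings, and let $l$ be the first layer where they differ. Since $\Psi$ has degree at most two,
$$\Psi(\mathbf x)-\Psi(\mathbf x')=\mathbf J(\bar{\mathbf x})(\mathbf x-\mathbf x'),\qquad\bar{\mathbf x}=(\mathbf x+\mathbf x')/2.$$
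Let $\bar{\mathbf a}_i$, $\bar{\mathbf\Sigma}=\bar{\mathbf\Sigma}(\mathbf p^l)$, and $\bar q_l$ be defined as in Lemma 3, with $\mathbf J(\bar{\mathbf x})/\sqrt t$ in place of $\mathbf A$. We need two estimates.

First, $q_l$ is the ratio of $\partial\det\mathbf\Sigma/\partial p_{i_l}$ to $\det\mathbf\Sigma$, evaluated at $\mathbf p^l$. By (9), both are nonnegative combinations of the $P_B$. Since $\|\bar{\mathbf x}-\mathbf x^0\|\le r$, Lemma 1 gives $\bar q_l\ge c_0^2q_l$.

Second, for $l'>l$ we have $\pi_{l'}\le p^l_{i_{l'}}$. Hence $\bar{\mathbf\Sigma}\succeq\pi_{l'}\bar{\mathbf a}_{i_{l'}}\bar{\mathbf a}_{i_{l'}}^{\mathsf T}$, and $\sqrt{\pi_{l'}}\,\|\bar{\mathbf\Sigma}^{-1/2}\bar{\mathbf a}_{i_{l'}}\|\le1$.

Because $\bar{\mathbf\Sigma}\succeq\mathbf I$, multiplying by $\bar{\mathbf\Sigma}^{-1/2}$ does not increase norms. Therefore
$$\frac{\|\Psi(\mathbf x)-\Psi(\mathbf x')\|}{\sqrt t}\ge|\alpha_l-\alpha_l'|\sqrt{\pi_l\bar q_l}-\sum_{l'>l}|\alpha_{l'}-\alpha'_{l'}|\ge2-r\ge1.$$

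**Error probability.** The signal points are $\sqrt t$-separated in $\mathbb R^Q$, so at most $(2j+3)^Q$ of them lie within distance $(j+1)\sqrt t$ of a given one. Set $\theta=t/(8(1+\rho)^2)$. For $\theta\ge1$, the union bound and (10) show that maximum-likelihood decoding has error probability at most
$$\sum_{j\ge1}(2j+3)^Qe^{-j^2\theta}\le Ce^{-\theta}.$$
For $\theta<1$, the bound $Ce^{-\theta}$ is trivial.

If $\tau=0$, the left inequality in (4) is trivial. Otherwise $D_\tau(S)\ge4^{\mathbf b(S)}\ge4$ for all $S$, and (5) gives
$$g_{\tau/\lambda}(S)\ge\mathbf b(S)+\tfrac12\log(3\lambda/4).\tag{12}$$
For a large enough constant $\lambda$, the construction applies with $t=\tau/\lambda$. This completes the proof. ∎

## Appendix C - Proof of Theorem 3

Let $\mathbf H=[\mathbf h_1,\dots,\mathbf h_K]$, $\widehat{\mathbf H}=\mathbb E[\mathbf H\mid\mathbf y_{\rm p}]$, and $\bar{\mathbf G}=\mathbb E[\widehat{\mathbf H}^{\mathsf H}\widehat{\mathbf H}]$. The covariance $\mathbf S_{\rm p}$ of $\mathbf y_{\rm p}$ lies between $\mathbf I$ and $(1+K\rho)\mathbf I$. For $\mathbf c\in\mathbb C^K$, set $\mathbf B=\sum_kc_k^*\boldsymbol\phi_k\otimes\mathbf R_k$. Then $\widehat{\mathbf H}\mathbf c=\mathbf B^{\mathsf H}\mathbf S_{\rm p}^{-1}\mathbf y_{\rm p}$ and $\|\mathbf B\|_F^2=\mathbf c^{\mathsf H}\mathbf G\mathbf c$. Hence
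$$\mathbf G/(1+K\rho)\preceq\bar{\mathbf G}\preceq\mathbf G.\tag{13}$$
The error $\mathbf H-\widehat{\mathbf H}$ is independent of $\mathbf y_{\rm p}$. Both $\widehat{\mathbf H}$ and the error, when vectorized, have covariance at most $\rho\mathbf I$.

The principal minors of $\mathbf G$ are nonnegative polynomials in the pilots. By Lemma 1, all admissible pilots satisfy
$$n_{\rm d}\log\det(\mathbf I+\mathbf G_S/t)\le g_t^{\rm dl}(S)+C.$$
Moreover, one admissible choice satisfies $n_{\rm d}\log\det(\mathbf I+\mathbf G_S/t)\ge g_t^{\rm dl}(S)-C$ for all $S$ and $t$.

**Converse.** Let $t>\tau$, and choose $S$ with $2^{g_t^{\rm dl}(S)}<m=\prod_{k\in S}m_k$. By (13),
$$\mathbb E\operatorname{tr}\big[(\mathbf G_S+t\mathbf I)^{-1}\widehat{\mathbf H}_S^{\mathsf H}\widehat{\mathbf H}_S\big]\le K.$$
By Markov's inequality, $\widehat{\mathbf H}_S^{\mathsf H}\widehat{\mathbf H}_S\preceq2K(\mathbf G_S+t\mathbf I)$ with probability at least $\frac12$. Condition on such a $\mathbf y_{\rm p}$ and on the messages outside $S$.

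The $m$ possible means $\widehat{\mathbf H}_S^{\mathsf H}\mathbf X$ lie in an ellipsoid. Its real semi-axes are at most $\alpha_i\sqrt t$, where $\alpha_i\ge1$ and $\prod_i\alpha_i\le Cm$. For $\lambda\ge16$, cover it by $\prod_i\lceil2\alpha_i/\sqrt\lambda\rceil$ cubes of side $\sqrt{\lambda t}$. Each factor is at most $\alpha_i$, and each factor exceeding one is at most $4\alpha_i/\sqrt\lambda$. So either one cube suffices, or at most $4Cm/\sqrt\lambda$ are needed. For a large enough constant $\lambda$, there are at most $m/2$ cubes.

Given the messages, the joint output of the UEs in $S$ is Gaussian in dimension $\nu=|S|n_{\rm d}$, with covariance between $\mathbf I$ and $(1+\rho)\mathbf I$. Its density is at least $(\pi(1+\rho))^{-\nu}e^{-\|\mathbf y-\text{mean}\|^2}$. For two means at distance $\delta$, the squared distance from $\mathbf y$ to either is at most $2\|\mathbf y-\text{midpoint}\|^2+\delta^2/2$. Hence
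$$\int\min\{p,p'\}\ge(2(1+\rho))^{-\nu}e^{-\delta^2/2}.\tag{14}$$
Argument (P) gives $\epsilon^*\ge c(1+\rho)^{-Kn_{\rm d}}e^{-Ct}$. Now let $t\downarrow\tau$.

**Steering.** The BS can place the received samples near any point of a fixed ellipsoid.

**Lemma 4.** Let $u>0$ and $\mathbf V\in\mathbb C^{K\times n_{\rm d}}$ with $\|\mathbf V\|_F\le\frac12$. The BS can choose an admissible $\mathbf X$ so that every real coordinate of $\mathbf H^{\mathsf H}\mathbf X-\bar{\mathbf G}^{1/2}\mathbf V$ is at most $2\sqrt u$ in magnitude, except with probability $Ce^{-cu/(1+\rho)}$.

*Proof:* Let $\mathbf T=(\bar{\mathbf G}+u\mathbf I)^{-1/2}$. For a unit vector $\mathbf c$, the Gaussian vector $\widehat{\mathbf H}\mathbf T\mathbf c$ has a covariance with trace at most one and spectral norm at most $\rho/u$. By Bernstein's inequality for weighted sums of exponential variables [19, Sec. 2.8], its squared norm is within $\frac14$ of its mean, except with probability $2e^{-cu/(1+\rho)}$. A union bound over a $\frac14$-net of the unit sphere gives
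$$\big\|\mathbf T(\widehat{\mathbf H}^{\mathsf H}\widehat{\mathbf H}-\bar{\mathbf G})\mathbf T\big\|_2\le\tfrac12$$
except with probability $Ce^{-cu/(1+\rho)}$. If this fails, the BS sends $\mathbf X=\mathbf 0$.

Otherwise $\widehat{\mathbf H}^{\mathsf H}\widehat{\mathbf H}+u\mathbf I\succeq\frac12(\bar{\mathbf G}+u\mathbf I)$. The least-norm solution of $\widehat{\mathbf H}^{\mathsf H}\mathbf X+\sqrt u\,\mathbf E=\bar{\mathbf G}^{1/2}\mathbf V$ then satisfies
$$\|\mathbf X\|_F^2+\|\mathbf E\|_F^2\le2\|\mathbf V\|_F^2\le1.$$
Given $\mathbf y_{\rm p}$, each entry of $(\mathbf H-\widehat{\mathbf H})^{\mathsf H}\mathbf X$ is Gaussian with variance at most $\rho$. A Gaussian tail bound finishes the proof. ∎

**Achievability.** Assume $\mathbf b(S)\le g_t^{\rm dl}(S)-C_3$ for all $S$, with $C_3$ a large constant. Use the pilots given by Lemma 1, and set $u=t/(1+K\rho)$.

In $N=2Kn_{\rm d}$ real coordinates, write the map $\mathbf V\mapsto\bar{\mathbf G}^{1/2}\mathbf V/\sqrt u$ as $\mathbf v\mapsto\mathbf A^{\mathsf T}\mathbf v$. By Lemma 4 and a tail bound on the noise, the UE that owns coordinate $i$ observes $\mathbf a_i^{\mathsf T}\mathbf v$ with an error of at most $3$. This holds for all $i$, except with probability $Ce^{-ct/(1+\rho)^2}$. By (13),
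$$\tfrac12\log\det(\mathbf I+\mathbf A_S^{\mathsf T}\mathbf A_S)=n_{\rm d}\log\det(\mathbf I+\bar{\mathbf G}_S/u)\ge g_t^{\rm dl}(S)-C.$$
Thus Lemma 3 applies with $\beta_k=b_k+\kappa$, for a constant $\kappa$ chosen below.

Let $\mathbf f_l=\mathbf\Sigma(\mathbf p^l)^{-1}\mathbf a_{i_l}/\sqrt{q_l}$. Then $\mathbf f_l^{\mathsf T}\mathbf\Sigma(\mathbf p^l)\mathbf f_l=1$, and so
$$\|\mathbf f_l\|\le1,\qquad p_j^l(\mathbf a_j^{\mathsf T}\mathbf f_l)^2\le1\ \text{ for all }j,\qquad\mathbf a_{i_l}^{\mathsf T}\mathbf f_l=\sqrt{q_l}.$$
Set $T_l=\sqrt{q_l}/(4N)$ and $n_l=\max\{1,\lfloor T_l\sqrt{\pi_l}/8\rfloor\}$. Layer $l$ carries a digit $j_l\in\{0,\dots,n_l-1\}$ for the owner of coordinate $i_l$. Since $n_l\ge c(1+\pi_lq_l)^{1/2}$, inequality (6) gives UE $k$ at least $m_k$ digit strings when $\kappa$ is large enough.

The BS uses $\mathbf v=\sum_l\alpha_l\mathbf f_l$ with $\alpha_l\in[0,1/(4N))$, so that $\|\mathbf v\|\le\frac12$. It chooses $\alpha_L,\dots,\alpha_1$, in this order, to satisfy
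$$\mathbf a_{i_l}^{\mathsf T}\sum_{l'\ge l}\alpha_{l'}\mathbf f_{l'}\equiv j_lT_l/n_l\pmod{T_l}.$$
This is possible because $\alpha_l\sqrt{q_l}$ sweeps a full period.

For $l'<l$ we have $p^{l'}_{i_l}\ge\pi_l$. These layers together move coordinate $i_l$ by at most $\frac12\pi_l^{-1/2}$. Including the observation error, the total displacement is less than $4\pi_l^{-1/2}$. If $n_l\ge2$, the digits are spaced by at least $8\pi_l^{-1/2}$, so rounding modulo $T_l$ recovers $j_l$.

The error probability is therefore at most $Ce^{-ct/(1+\rho)^2}$. By (12), we may take $t=\tau/\lambda$ for a constant $\lambda$ whenever $\tau>0$. ∎

## Appendix D - Proof of Theorem 4

*Part 1.* Take $S=\{1,\dots,s\}$ and $\mathbf x_k=\mathbf e_k$. For $\mathbf v$ supported on $S$, with $v_{kj}$ the $j$th entry of $\mathbf v_k$,
$$\|\mathbf J\mathbf v\|^2=\sum_{k\le s}\Gamma_{kk}\Big(4(\operatorname{Re}v_{kk})^2+2\sum_{j>s}|v_{kj}|^2\Big)+2\sum_{k<l\le s}\|v_{kl}\mathbf R_k+v_{lk}^*\mathbf R_l\|_F^2.$$
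Since $\mathbf\Gamma$ is real, $\det(\mathbf I+\mathbf J_S^{\mathsf T}\mathbf J_S/t)$ equals
$$\prod_k(1+4\Gamma_{kk}/t)(1+2\Gamma_{kk}/t)^{2(n-s)}\prod_{k<l}\det(\mathbf I+2\mathbf\Gamma_{\{k,l\}}/t)^2.$$
Half its logarithm is the stated expression, up to $O(1)$.

It remains to compare this point with a stable one. Apply Lemma 1 to the $P_B$ together with the Gram determinant of $\mathbf x_1,\dots,\mathbf x_s$. The resulting point has $\mathbf x_k^0=\mathbf U\mathbf e_k$, for a matrix $\mathbf U$ with $\|\mathbf U\|_2,\|\mathbf U^{-1}\|_2\le C$. Replacing $(\mathbf x_k,\mathbf v_k)$ by $(\mathbf U\mathbf x_k,\mathbf U\mathbf v_k)$ multiplies $\mathbf J\mathbf v$ by $\mathbf U\otimes\mathbf I$ on the left and by its adjoint on the right. The singular values of $\mathbf J_S$ at the two points therefore agree up to constant factors.

*Part 2.* By Lemma 1, the expectation in (8) is comparable to the maximum over admissible pilots. Hadamard's inequality bounds the determinant by $\prod_{k\in S}(1+\Gamma_{kk}/t)$, and orthonormal pilots attain this bound. For $n_{\rm p}=1$, every principal minor of $\mathbf G$ is maximized by $|\phi_k|=1$, where it equals the corresponding minor of $\mathbf\Gamma$.

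*Part 3.* Both functions $g_t$ are monotone in $\mathbf\Gamma$, so by (5) we may assume $\mathbf\Gamma=M\mathbf\Gamma^0$. Each expected determinant is then a polynomial in $M/t$ with nonnegative coefficients and constant term one. Its degree is the generic rank of $\mathbf J_S$ or $\mathbf G_S$.

In the uplink with $\mathbf\Gamma_S^0$ nonsingular, the form (7) vanishes only if every $\mathbf W_k=\mathbf 0$. This leaves one null direction per UE, so the rank is $s(2n-1)$. For uncorrelated fading, the signal points form an open subset of the positive semidefinite $n\times n$ matrices of rank at most $s$, up to a linear isomorphism. This set has dimension $n^2-\max\{n-s,0\}^2$.

In the downlink, write $\mathbf\Gamma^0$ as the Gram matrix of real vectors $\mathbf r_k$. The rank of $\mathbf G_S$ is that of the vectors $\boldsymbol\phi_k\otimes\mathbf r_k$, $k\in S$. For every $T\subseteq S$, this is at most $|S\setminus T|+n_{\rm p}\operatorname{rank}\mathbf\Gamma_T^0$. By the matroid union theorem [20], the minimum of these bounds is the largest size of a subset of $S$ that can be partitioned into $n_{\rm p}$ linearly independent sets. Assigning orthogonal pilots to these sets attains the minimum. ∎

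## Appendix E - Proof of Theorem 5

*Uplink.* Regard the entries of all codewords as variables. Consider a BS $j$ and two message tuples that differ in the message of some UE $k$ served by $j$. The squared distance between their signal points at BS $j$ is a nonnegative polynomial. Its norm is at least $\gamma$, as one sees by setting one of the two codewords of UE $k$ to $\mathbf e_1$ and all other codewords to zero.

Lemma 1 gives admissible codebooks for which all these squared distances are at least $c\gamma$. Each BS performs maximum-likelihood decoding over all tuples and keeps its own messages. The union bound and (10) give the left inequality.

For the converse, take the UE attaining $\gamma$ and fix the other messages. Its signal points at its BS are within $\sqrt{2\gamma}$ of one another. Then (11) and (P) give $\epsilon^*\ge\frac18e^{-2\gamma}$.

*Downlink.* Let all UEs send the pilot $\mathbf e_1$, and use one downlink symbol. Let $\bar{\mathbf G}^j$ be the matrix of Appendix C for BS $j$, formed over all $K$ UEs. By (13), $\bar G^{j(k)}_{kk}\ge\gamma/(1+K\rho)$. BS $j$ assigns a vector $\mathbf v^j\in\mathbb C^K$ to each tuple of its own messages. The nominal sample at UE $k$ is the $k$th entry of $\sum_j(\bar{\mathbf G}^j)^{1/2}\mathbf v^j$.

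For two tuples that differ in the message of UE $k$, the squared distance between its nominal samples is a polynomial in these vectors. Its norm is at least $\bar G^{j(k)}_{kk}$. Lemma 1 gives vectors of norm at most $\frac12$ for which all these squared distances are at least $c\gamma/(1+K\rho)$. Apply Lemma 4 at each BS, with $u$ a small constant multiple of $\gamma/(1+K\rho)$. Nearest-neighbor decoding then fails with probability at most $Ce^{-c\gamma/(1+\rho)^2}$.

For the converse, take the UE $k$ attaining $\gamma$. Condition on all pilot observations and on the other messages. By (13) and Markov's inequality, the estimate at its serving BS satisfies $\|\widehat{\mathbf h}_k\|^2\le2\gamma$ with probability at least $\frac12$. The other BSs send signals that do not depend on the message of UE $k$. Its possible output means are thus within $2\sqrt{2\gamma}$ of one another, and the covariances lie between $\mathbf I$ and $(1+K\rho)\mathbf I$. Inequality (14), with $K\rho$ in place of $\rho$, and (P) complete the proof. ∎

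## References

[1] J. Östman, A. Lancho, G. Durisi, and L. Sanguinetti, "URLLC with Massive MIMO: Analysis and design at finite blocklength," *IEEE Trans. Wireless Commun.*, 2021; arXiv:2009.10550.

[2] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, 2010.

[3] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," *IEEE Trans. Wireless Commun.*, 2018.

[4] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

[5] W. Yang, G. Durisi, T. Koch, and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," *IEEE Trans. Inf. Theory*, 2014.

[6] H. Xu and H. Zhao, "Coding length and optimal power allocation in correlated block fading," arXiv:2611.27694.

[7] S. Yang and R. Combes, "From Bayesian asymptotics to general large-scale MIMO capacity," arXiv:2504.13325.

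[8] B. S. Clarke and A. R. Barron, "Jeffreys' prior is asymptotically least favorable under entropy risk," *J. Statist. Plann. Inference*, 1994.

[9] F. Gomez-Cuba, "The SIMO block Rayleigh fading channel capacity scaling with number of antennas, bandwidth and coherence length," arXiv:2212.10647.

[10] M. Chowdhury, A. Manolakos, and A. Goldsmith, "Scaling laws for noncoherent energy-based communications in the SIMO MAC," *IEEE Trans. Inf. Theory*, 2016.

[11] K.-H. Ngo, S. Yang, M. Guillaud, and A. Decurninge, "Joint constellation design for noncoherent MIMO multiple-access channels," arXiv:2009.11548.

[12] B. Rimoldi and R. Urbanke, "A rate-splitting approach to the Gaussian multiple-access channel," *IEEE Trans. Inf. Theory*, 1996.

[13] M. Qiu, Y.-C. Huang, and J. Yuan, "Discrete signaling and treating interference as noise for the Gaussian interference channel," arXiv:2006.00151.

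[14] M. Tomlinson, "New automatic equaliser employing modulo arithmetic," *Electron. Lett.*, 1971; H. Harashima and H. Miyakawa, "Matched-transmission technique for channels with intersymbol interference," *IEEE Trans. Commun.*, 1972.

[15] P. Viswanath and D. N. C. Tse, "Sum capacity of the vector Gaussian broadcast channel and uplink–downlink duality," *IEEE Trans. Inf. Theory*, 2003.

[16] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*. Springer, 2004.

[17] L. van den Dries, *Tame Topology and O-minimal Structures*. Cambridge Univ. Press, 1998.

[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.

[19] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[20] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Ch. 42. Springer, 2003.
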